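\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{A short proof of the Gaussian approximation for the sup-norm of high-dimensional U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Chen's Gaussian approximation theorem for the maximum entry of a high-dimensional non-degenerate U-statistic of order two. The proof consists of two calculus lemmas and one ordinary Lindeberg replacement, with a single smoothing parameter. It quotes no high-dimensional central limit theorem and no anti-concentration, decoupling or U-statistic moment inequality. Sub-exponential kernels and kernels with a uniform polynomial moment are treated together. Under the original assumptions, the argument improves the original rate $n^{-K/8}$ to $n^{-K/6}$, which is the rate in Chen's later work.
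\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent and identically distributed (iid) observations in $\R^p$, and let $h:\R^p\times\R^p\to\R^d$ be an integrable kernel that is symmetric in its two arguments. The associated U-statistic \cite{hoeffding} is
\[
U=\binom n2^{-1}\sum_{1\le i<k\le n}h(X_i,X_k).
\]
We are concerned with the law of the largest entry of $U-\E U$ when $d$ may far exceed $n$. Matrix-valued kernels correspond to $d=p^2$, as in the following two examples from \cite{chen16}.

\begin{exmp}
For the unbounded kernel $h(x,x')=(x-x')(x-x')^\top/2$, the statistic $U$ is the sample covariance matrix.
\end{exmp}

\begin{exmp}
For the bounded kernel $h_{mk}(x,x')=2\,\ind\{(x_m-x'_m)(x_k-x'_k)>0\}-1$, the statistic $U$ is Kendall's tau matrix.
\end{exmp}

Chen \cite[Theorems 2.1 and 2.2]{chen16} showed that the largest entry of $\sqrt n(U-\E U)/2$ is close in Kolmogorov distance to a Gaussian maximum, whatever the dependence among the entries. That proof bounds the degenerate part of $U$ by randomization, decoupling, the Hanson--Wright inequality and a second Hoeffding decomposition. For the linear part it imports the comparison theorem and the anti-concentration inequality of \cite{cck13}. It then balances seven error terms over three parameters, in two regimes. The later paper \cite{chen18} obtains a better rate from the same two-step scheme by drawing on \cite{cck17}. Other proofs use exchangeable pairs \cite{clp,ik}. Here we ask: \emph{how little is needed to prove the theorem from first principles?}

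Our contribution is a complete proof that needs none of these tools. We keep the split of $U$ into a linear and a degenerate part. The degenerate part is handled by applying one elementary martingale inequality twice. Everything else is done with the logistic function
\[
v(x)=\Big(1+\sum_{j=1}^d e^{\beta x_j}\Big)^{-1}.
\]
Its third derivatives are controlled by weights of total mass $v(1-v)$, and one Gaussian integration by parts shows that $v(1-v)$ has small mean. This single estimate bounds both the Lindeberg error and the cost of replacing an indicator by $v$. As a result there is no interpolation, no recursion on the Kolmogorov distance and no truncation of the observations.

The individual ingredients have precedents, which are credited in Remarks \ref{rmk:max} and \ref{rmk:smooth}. The closest are the logistic smoothing of Chernozhukov, Chetverikov, Kato and Koike \cite{cckk26}, the anti-concentration argument of \cite{intrinsic}, and the martingale bounds of Giraudo \cite{giraudo}. What we add is the short route from these ideas to the theorem. The bootstrap results and the applications in \cite{chen16} are not revisited.

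\medskip
\noindent\textbf{Notations and definitions.}
We assume $n,d\ge2$ and put $\ell=\log(nd)$, so that $\ell\ge\log(2d)>1$. For $x\in\R^d$, let $\|x\|=\max_j|x_j|$ and $|x|_q=(\sum_j|x_j|^q)^{1/q}$. Inequalities between vectors are entrywise, and $\vone=(1,\dots,1)^\top$. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. Inside an expectation, a kernel without arguments is evaluated at independent copies $X,X'$ of $X_1$. A symmetric kernel $f$ is \emph{canonical} if $\E[f(X,X')\mid X]=0$ almost surely.

\section{Gaussian approximation}
\label{sec:ga}

Put $g(x)=\E h(x,X')-\E h$ and $f(x,x')=h(x,x')-g(x)-g(x')-\E h$. Then $f$ is canonical, and $T=\sqrt n(U-\E U)/2$ has the Hoeffding decomposition
\begin{equation}\label{eq:hoeffding}
T=L+W,\qquad L=\frac1{\sqrt n}\sum_{i=1}^n g(X_i),\qquad
W=\frac1{\sqrt n\,(n-1)}\sum_{i<k}f(X_i,X_k).
\end{equation}
Let $Z\sim N(0,\Gamma)$, where $\Gamma$ is the possibly singular covariance matrix of $g(X)$. We measure the error by
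\[
\rho(T,Z)=\sup_{y\in\R^d}|\Prob(T\le y)-\Prob(Z\le y)|.
\]
Taking $y=t\vone$ shows that $\rho(T,Z)$ dominates the Kolmogorov distance between $\max_jT_j$ and $\max_jZ_j$, which is the quantity bounded in \cite{chen16}.

In the next two theorems $d=p^2$, $B_n\ge1$, $C_1,C_2>0$ and $K\in(0,1)$. The hypotheses are those of Theorems 2.1 and 2.2 of \cite{chen16}.

\begin{thm}[Gaussian approximation: sub-exponential kernel]\label{thm:exp}
Suppose that the following hold.
\begin{itemize}
\item[] \textup{(GA.1)} \textbf{Kernel moment:} for every $j$, we have $\E g_j^2\ge C_1$, $\E e^{|h_j|/B_n}\le2$, and $\E|h_j|^{2+k}\le2B_n^k$ for $k=0,1,2$.
\item[] \textup{(GA.2)} \textbf{Scaling limit:} $B_n^2\log^7(pn)\le C_2n^{1-K}$.
\end{itemize}
Then, for a constant $C$ that depends only on $C_1$ and $C_2$,
\begin{equation}\label{eq:main}
\rho(T,Z)\le Cn^{-K/6}\le Cn^{-K/8}.
\end{equation}
\end{thm}

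The exponential moment can be traded for a fourth moment of $\|h\|$.

\begin{thm}[Gaussian approximation: kernel with uniform polynomial moment]\label{thm:poly}
The same conclusion holds under the following conditions.
\begin{itemize}
\item[] \textup{(GA.1$'$)} \textbf{Kernel moment:} $\E\|h\|^4\le B_n^4$ and, for every $j$, we have $\E g_j^2\ge C_1$ and $\E|h_j|^{2+k}\le B_n^k$ for $k=0,1,2$.
\item[] \textup{(GA.2$'$)} \textbf{Scaling limit:} $B_n^4\log^7(pn)\le C_2n^{1-K}$.
\end{itemize}
\end{thm}

Both results are special cases of Theorem \ref{thm:rate} below, which allows any $d$. Applying that theorem to the kernel $(h,-h)$ gives the same bounds over all hyperrectangles, and in particular for the sup-norm $\|T\|$.

\begin{rmk}
Theorem \ref{thm:rate} also contains \cite[Theorem 2.1]{chen18}, without the fourth moment assumption made there. We do not claim that the exponent $1/6$ is best possible. Bounds with exponent $1/4$ are given in \cite{cckk22} for independent sums and in \cite{ik} for U-statistics. For sums of light-tailed vectors, the rate $n^{-1/2}$ is now known up to logarithmic factors \cite{lm,cckk26,hc}. Those results rest on considerably longer arguments.
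\end{rmk}

\section{Proofs of the main results}

Section \ref{sec:max} bounds $W$. Section \ref{sec:proof} proves a smoothing lemma and then the theorems.

\subsection{A maximal inequality for canonical U-statistics}
\label{sec:max}

\begin{lem}[Second moment bound]\label{lem:max}
If $f$ is canonical and $\E\|f\|^2<\infty$, then $W$ in \eqref{eq:hoeffding} satisfies $\E\|W\|^2\le4e\,\ell^2n^{-1}\,\E\|f\|^2$.
\end{lem}

\begin{proof}
Let $q=2\ell$ and $\phi(x)=|x|_q^2$. Since $d^{2/q}\le e$, we have $\|x\|^2\le\phi(x)\le e\|x\|^2$. The function $\phi$ is $C^1$ on $\R^d$ and $C^2$ away from the origin. For $x\ne0$, the concavity of $t\mapsto t^{2/q}$ and H\"older's inequality give
\[
u^\top\nabla^2\phi(x)u\le2(q-1)|x|_q^{2-q}\sum_j|x_j|^{q-2}u_j^2\le2q\,\phi(u).
\]
Hence $\phi(x+u)\le\phi(x)+\nabla\phi(x)^\top u+q\,\phi(u)$ for all $x,u$. Let $\xi_1,\dots,\xi_m$ be square-integrable martingale differences, and take $x=\xi_1+\dots+\xi_{i-1}$ and $u=\xi_i$. The linear term has mean zero, so summing over $i$ yields
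\begin{equation}\label{eq:mart}
\E\phi\Big(\sum_i\xi_i\Big)\le q\sum_i\E\phi(\xi_i).
\end{equation}
Because $f$ is canonical, the sums $\sum_{i<k}f(X_i,X_k)$, $k=2,\dots,n$, are martingale differences for the filtration $\sigma(X_1,\dots,X_k)$. For fixed $k$, so are the terms $f(X_i,X_k)$, $i<k$, for the filtration $\sigma(X_k,X_1,\dots,X_i)$. Two applications of \eqref{eq:mart} give
\[
\E\|W\|^2\le\E\phi(W)\le\frac{q^2}{n(n-1)^2}\binom n2\E\phi(f)\le\frac{eq^2}{n}\,\E\|f\|^2.\qedhere
\]
\end{proof}

\begin{rmk}[Comparison with earlier maximal inequalities]\label{rmk:max}
Inequality \eqref{eq:mart} is the martingale form of Nemirovski's inequality, and its proof is classical \cite{pinelis,dgvw}. Iterating a martingale bound over the indices of a degenerate U-statistic is also known; see \cite{giraudo} for smooth Banach spaces. The leading term of \cite[Theorem 5.1]{chen16} involves $\max_j\E f_j^2$, which can be much smaller than $\E\|f\|^2$. Step 2 below shows that this refinement is not needed.
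\end{rmk}

\subsection{Proof of results in Section \ref{sec:ga}}
\label{sec:proof}

For $\beta>0$, define on $\R^d$
\[
v(x)=\Big(1+\sum_je^{\beta x_j}\Big)^{-1},\qquad \pi_j(x)=e^{\beta x_j}v(x),\qquad w=v(1-v).
\]
Then $\pi_j>0$, $\sum_j\pi_j=1-v$ and $\sum_jv\pi_j=w$. Moreover,
\begin{equation}\label{eq:deriv}
\partial_jv=-\beta v\pi_j,\qquad \partial_k\pi_j=\beta\pi_j(\ind\{j=k\}-\pi_k).
\end{equation}
In particular, $|v(x+u)-v(x)|\le\beta\|u\|$.

\begin{lem}[Logistic smoothing]\label{lem:smooth}
\textup{(i)} The remainder $R(x,u)=v(x+u)-v(x)-\nabla v(x)^\top u-\frac12u^\top\nabla^2v(x)u$ satisfies, for all $x,u\in\R^d$,
\[
|R(x,u)|\le44\,\beta^3\sum_jv(x)\pi_j(x)|u_j|^3+\beta^2\|u\|^2\,\ind\{\beta\|u\|>1\}.
\]
\textup{(ii)} If $Z\sim N(0,\Gamma)$ and $\Gamma_{jj}=1$ for all $j$, then for all $x\in\R^d$ and $s>0$,
\[
\E\,w(x+sZ)\le\frac{\sqrt{2\ell}}{\beta s}.
\]
\end{lem}

\begin{proof}
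(i) Put $m_k=\sum_j\pi_ju_j^k$, and let primes denote derivatives in the direction $u$. By \eqref{eq:deriv}, $v'=-\beta vm_1$ and $m_k'=\beta(m_{k+1}-m_1m_k)$. Thus
\[
v''=\beta^2v\,(2m_1^2-m_2),\qquad v'''=-\beta^3v\,(6m_1^3-6m_1m_2+m_3).
\]
Since $\sum_j\pi_j\le1$, H\"older's inequality gives $m_1^2\le m_2\le\|u\|^2$ and $|m_k|\le(\sum_j\pi_j|u_j|^3)^{k/3}$ for $k\le3$. Therefore
\[
|v''|\le\beta^2\|u\|^2,\qquad |v'''|\le13\,\beta^3\sum_jv\pi_j|u_j|^3.
\]
The first bound shows that $|R(x,u)|\le\beta^2\|u\|^2$ for every $u$. If $\beta\|u\|\le1$, then $v\pi_j=e^{\beta x_j}v^2$ grows by at most a factor $e^3$ along the segment from $x$ to $x+u$. In that case Taylor's theorem and the second bound give the claim, as $13e^3/6<44$.

(ii) Gaussian integration by parts states that $\E[Z_j\psi(Z)]=\sum_k\Gamma_{jk}\E\,\partial_k\psi(Z)$ for smooth $\psi$ with bounded gradient. Evaluate $v$, $\pi_j$ and $w$ at $x+sZ$. By \eqref{eq:deriv} and $\Gamma_{jk}\le1$,
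\[
\E\|Z\|\ge\E\sum_jZ_j\pi_j
=\beta s\,\E\Big[\sum_j\pi_j-\sum_{j,k}\Gamma_{jk}\pi_j\pi_k\Big]
\ge\beta s\,\E\big[(1-v)-(1-v)^2\big]=\beta s\,\E w.
\]
Finally, Jensen's inequality gives $e^{t\E\|Z\|}\le2d\,e^{t^2/2}\le e^{\ell+t^2/2}$, and the choice $t=\sqrt{2\ell}$ yields $\E\|Z\|\le\sqrt{2\ell}$.
\end{proof}

\begin{rmk}[Sources of the smoothing argument]\label{rmk:smooth}
The function $v$ is the logistic smoothing used in \cite{cckk26,hc}; see also the softmax selector in \cite{gz}. The stability of softmax weights under small shifts was exploited in \cite{cck13}, and the gain from localizing derivatives near the boundary in \cite{cck17}. Part (ii) is a smoothed form of Nazarov's inequality \cite{nazarov}. Integration by parts against softmax weights is used in \cite{intrinsic} to prove anti-concentration for polyhedra, by letting $\beta\to\infty$. Here $\beta$ stays finite, because $w$ is exactly the quantity we need. Combining Lindeberg's method with a smooth maximum goes back to \cite{chatterjee}. Step 3 below takes advantage of the Gaussian summands already swapped in, a device used for smoothing in \cite{lopes}.
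\end{rmk}

\begin{thm}[Rate of convergence]\label{thm:rate}
Let $B_n\ge1$, and suppose that $\E g_j^2\ge C_1>0$ and $\E|h_j|^3\le2B_n$ for all $j$. Assume one of the following, and define $\delta$ accordingly:
\begin{align*}
&\textup{(E)}\quad \max_j\E e^{|h_j|/B_n}\le2,
&&\delta=\Big(\frac{B_n^2\ell^7}{n}\Big)^{1/6};\\
&\textup{(P)}\quad \E\|h\|^r\le B_n^r\ \text{ for some } r\ge2,
&&\delta=\Big(\frac{B_n^2\ell^7}{n}\Big)^{1/6}+\Big(\frac{B_n^2\ell^3}{n^{1-2/r}}\Big)^{1/3}.
\end{align*}
Then $\rho(T,Z)\le C\delta$, where $C$ depends only on $C_1$.
\end{thm}

\begin{proof}
\textbf{Step 1. Normalize and choose $\beta$.}
Replace $h_j$ by $(h_j-\E h_j)/(\E g_j^2)^{1/2}$. This leaves $\rho(T,Z)$ unchanged, and now $\E h=0$ and $\Gamma_{jj}=1$. Centering costs at most a factor $2$, in the sense that $\E\Phi(|\xi-\E\xi|)\le\E\Phi(2|\xi|)$ for any norm $|\cdot|$ and any increasing convex $\Phi$. So with
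\[
B=16B_n/\min(1,C_1)^{3/2},
\]
the new kernel satisfies $\E|h_j|^3\le B$, as well as (E) or (P) with $B$ in place of $B_n$. By Jensen's inequality, $g(X)=\E[h\mid X]$ satisfies the same bounds. Since $B\ge16$, the standard normal entries of $Z$ satisfy $\E|Z_j|^3\le B$ and $\E e^{|Z_j|/B}\le2$.

Redefine $\delta$ with $B$ in place of $B_n$. It suffices to prove $\rho(T,Z)\lesssim\delta$, and we may assume $\delta\le1/2$. Set
\[
\beta=\ell^{3/2}/\delta,\qquad \tau=\sqrt n/\beta.
\]
The definition of $\delta$ gives
\begin{equation}\label{eq:scale}
B\ell^{7/2}/\sqrt n\le\delta^3,\qquad\text{or equivalently}\qquad \tau\ge B\ell^2/\delta^2.
\end{equation}
Fix $y\in\R^d$. All bounds below are uniform in $y$.

\medskip
\noindent\textbf{Step 2. Remove the canonical part.}
We have $\E\|h\|^2\lesssim B^2\ell^2$. This is immediate under (P). Under (E) it follows from $\Prob(\|h\|>B(\ell+t))\le2de^{-\ell-t}\le e^{-t}$ for $t\ge0$. Since $\E\|f\|^2\le9\,\E\|h\|^2$, Lemma \ref{lem:max} and \eqref{eq:scale} give
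\begin{equation}\label{eq:TL}
|\E v(T-y)-\E v(L-y)|\le\beta\,\E\|W\|\lesssim\beta B\ell^2/\sqrt n\le\delta^2.
\end{equation}

\medskip
\noindent\textbf{Step 3. Replace the summands of $L$ one at a time.}
Let $G_1,\dots,G_n$ be iid copies of $Z$, independent of the data, and put
\[
S_i=\frac1{\sqrt n}\Big(\sum_{k<i}G_k+\sum_{k>i}g(X_k)\Big)-y.
\]
By telescoping,
\[
\E v(L-y)-\E v(Z-y)=\sum_{i=1}^n\E\Big[v\Big(S_i+\frac{g(X_i)}{\sqrt n}\Big)-v\Big(S_i+\frac{G_i}{\sqrt n}\Big)\Big].
\]
Expand both terms at $S_i$. The vectors $g(X_i)$ and $G_i$ are independent of $S_i$ and have the same mean and covariance, so only the remainders survive. Lemma \ref{lem:smooth}(i), independence and $\sum_jv\pi_j=w$ give
\begin{equation}\label{eq:LZ}
|\E v(L-y)-\E v(Z-y)|\le\frac{88\,\beta^3B}{n^{3/2}}\sum_{i=1}^n\E w(S_i)+\Lambda(g(X))+\Lambda(Z),
\end{equation}
where $\Lambda(\xi)=\beta^2\,\E[\|\xi\|^2\,\ind\{\|\xi\|>\tau\}]$. We show that each term on the right is $\lesssim\delta$.

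The Gaussian part of $S_i$ has the law of $\sqrt{(i-1)/n}\,Z$. For $i\ge2$, apply Lemma \ref{lem:smooth}(ii) conditionally on the data. For $i=1$, use $w\le1$. Since $\beta\le\sqrt n$ by \eqref{eq:scale},
\[
\sum_{i=1}^n\E w(S_i)\le1+\frac{\sqrt{2\ell}}{\beta}\sum_{i=2}^n\sqrt{\frac n{i-1}}\lesssim\frac{n\sqrt\ell}{\beta}.
\]
So the first term in \eqref{eq:LZ} is $\lesssim\beta^2B\sqrt{\ell/n}=B\ell^{7/2}/(\delta^2\sqrt n)\le\delta$.

Next let $\xi=Z$, or let $\xi=g(X)$ under (E), so that $\E e^{\|\xi\|/B}\le2d$. The function $t^2e^{-t/B}$ decreases for $t\ge2B$, and $\tau\ge2B$. Using $\beta^2\tau^2=n$, $nd=e^\ell$ and \eqref{eq:scale}, we get
\[
\Lambda(\xi)\le\beta^2\tau^2e^{-\tau/B}\cdot2d\le2e^{\ell(1-1/\delta^2)}\le2e^{1-1/\delta^2}\le2\delta^2.
\]
Under (P), the second term of $\delta$ gives $B\ell^{3/2}n^{1/r-1/2}\le\delta^{3/2}$, and hence
\[
\Lambda(g(X))\le\beta^2\tau^{2-r}B^r=\big(B\ell^{3/2}n^{1/r-1/2}/\delta\big)^r\le\delta^{r/2}\le\delta.
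\]
Together with \eqref{eq:TL}, these bounds prove
\[
\Delta:=\sup_{y\in\R^d}|\E v(T-y)-\E v(Z-y)|\lesssim\delta.
\]

\medskip
\noindent\textbf{Step 4. Pass from $v$ to the indicator.}
Let $\varepsilon=\ell/\beta$. If $x\le0$, then $v(x-\varepsilon\vone)\ge(1+de^{-\ell})^{-1}\ge1-1/n$. Otherwise some $x_j$ is positive, and $v(x+\varepsilon\vone)\le e^{-\ell}\le1/n$. Thus, for every $x$,
\[
v(x+\varepsilon\vone)-1/n\le\ind\{x\le0\}\le v(x-\varepsilon\vone)+1/n.
\]
Put $a(t)=\E v(Z-y+t\vone)$. Both $\Prob(T\le y)$ and $\Prob(Z\le y)$ then lie in the interval
\[
\big[\,a(\varepsilon)-\Delta-1/n,\ \ a(-\varepsilon)+\Delta+1/n\,\big].
\]
By \eqref{eq:deriv} and Lemma \ref{lem:smooth}(ii), $|a'(t)|=\beta\,\E w(Z-y+t\vone)\le\sqrt{2\ell}$. Since $\varepsilon\sqrt\ell=\delta$ and $1/n\le\delta$, we conclude that
\[
\rho(T,Z)\le2\varepsilon\sqrt{2\ell}+2\Delta+2/n\lesssim\delta.\qedhere
\]
\end{proof}

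\begin{proof}[Proof of Theorem \ref{thm:exp}]
Condition (GA.1) implies the hypotheses of Theorem \ref{thm:rate} in case (E). As $d=p^2$, we have $\ell\le2\log(pn)$. So (GA.2) gives $\delta\le(2^7C_2n^{-K})^{1/6}$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Condition (GA.1$'$) implies the hypotheses of Theorem \ref{thm:rate} in case (P) with $r=4$. By (GA.2$'$),
\[
\delta=(B_n^2\ell^7/n)^{1/6}+(B_n^4\ell^6/n)^{1/6}\le2\,(B_n^4\ell^7/n)^{1/6}\le2\,(2^7C_2n^{-K})^{1/6},
\]
and \eqref{eq:main} follows.
\end{proof}

\end{document}
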